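\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tW}{\widetilde W}
\newcommand{\bPhi}{\overline\Phi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Strong approximation of the simple random walk\\
on the 2-dimensional comb with logarithmic errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple the simple random walk on the 2-dimensional comb with its scaling
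limit so that, almost surely, the error in the first $n$ steps is
$O(\log n)$ for the vertical component and $O(\log^{3/2}n)$ for the
horizontal one. The previous bounds were $O(n^{1/4+\eps})$ and
$O(n^{1/8+\eps})$. No coupling has error $o(\log n)$ in either component.
A second coupling attains the order $\log n$ horizontally, and shows that
the best rate of convergence in probability in Bertacchi's scaling limit
theorem is exactly $n^{-1/4}\log n$.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The 2-dimensional comb $\mathbf C_2$ has vertex set $\Z^2$, and its edges are
the vertical edges of the square lattice together with those of the
$x$-axis. Let $S_t=(S^x_t,S^y_t)$ be the simple random walk on
$\mathbf C_2$, started at the origin and linearly interpolated. Its
transition probabilities were studied by Weiss and Havlin \cite{WH} and by
Bertacchi and Zucca \cite{BZ}, and its collisions by Krishnapur and Peres
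\cite{KP}. Bertacchi \cite[Theorem 6.1]{Be} proved that
\begin{equation}\label{eq:limit}
\left(\frac{S^x_{nt}}{n^{1/4}},\frac{S^y_{nt}}{n^{1/2}}\right)_{t\ge0}
\stackrel{Law}\longrightarrow\big(W(\Lambda_t),B_t\big)_{t\ge0},
\end{equation}
where $W$ and $B$ are independent Brownian motions and $\Lambda$ is the local
time of $B$ at 0.

To quantify \eqref{eq:limit}, one constructs $S$ and the pair $(W,B)$ on the
same probability space and estimates
\[
\Delta^x_n=\sup_{t\le n}|S^x_t-W(\Lambda_t)|,\qquad
\Delta^y_n=\sup_{t\le n}|S^y_t-B_t|.
\]
Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz \cite[Theorem 1.1]{CCFR}
obtained
\[
n^{-1/4}\Delta^x_n+n^{-1/2}\Delta_n^y=O(n^{-1/8+\eps})\quad\text{a.s.}
\]
Cs\'aki and F\"oldes \cite{CF} extended this to combs with finitely many
horizontal lines. Their proof gives $\Delta_n^x=O(n^{1/8+\eps})$ and
$\Delta_n^y=O(n^{1/4+\eps})$, and these are the best bounds we know of. It
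uses R\'ev\'esz's embedding \cite{Re} of a simple random walk together with
its local time, and it treats the time spent moving along the axis as an
error. Each of these two steps costs a power of $n$.

We remove the powers of $n$ altogether. Theorem~\ref{th:main} gives a
coupling for which
\[
\Delta^x_n=O(\log^{3/2}n),\qquad \Delta^y_n=O(\log n)\qquad\text{a.s.}
\]
By Theorem~\ref{th:lower}, neither error can be $o(\log n)$.
Theorem~\ref{th:second} gives another coupling, with $\Delta_n^x=O(\log n)$.
Hence the optimal order for each component is $\log n$, and the optimal rate
in probability in \eqref{eq:limit} is $n^{-1/4}\log n$
(Corollary~\ref{th:rate}).

Section~\ref{sec:prelim} collects notation and known facts. In
Section~\ref{sec:strong} we state the main theorem and replace the vertical
component by a chain with the same delay at 0, up to logarithmic errors, but
without parity effects. This chain is studied by generating functions. In
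Section~\ref{sec:vert} we couple it with $B$, delay included. We use the
dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT}, in the form for
bridges developed for independent increments by Lawler and Trujillo Ferreras
\cite{LT} and by Dimitrov and Wu \cite{DW}.

In Section~\ref{sec:hor} we treat the horizontal component. We do not try to
make the two local times logarithmically close. We show that their difference
is essentially a martingale, and we absorb it by running the two clocks on
two different Brownian motions. Section~\ref{sec:opt} is about optimality,
and Section~\ref{sec:fr} about what remains open.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants which may change from line to
line. Until Section~\ref{sec:opt} we take $n=2^N$ with $N$ large. A bound
containing a constant $C$ holds \emph{with overwhelming probability} (w.o.p.)
if, for every $K$, the constant can be chosen so that the bound fails with
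probability at most $n^{-K}$ for large $n$. Polynomially many such bounds,
with uniform constants, hold simultaneously w.o.p. Two couplings with a
common marginal will be realized on one space without further comment.

We use the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} and its
extension to vectors by Zaitsev \cite{Za}. Consider i.i.d.\ centred random
vectors with nonsingular covariance and a finite exponential moment. For each
$n$, their partial sums can be coupled with a Brownian motion of the same
covariance so that the maximal error $\Delta$ at the times $1,\dots,n$
satisfies $\E e^{c\Delta}\le n^C$. Concatenating independent blocks of
lengths $2^{2^j}$ gives a single coupling, for all $n$, with $\Delta\le CN$
w.o.p. We call it the \emph{KMT coupling}.

We also use L\'evy's theorem (see \cite[Chapters VI and XII]{RY}). If $b$ is
a Brownian motion and $\Lambda_t=\max_{s\le t}b_s$, then giving independent
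fair signs to the excursions of $\Lambda-b$ produces a Brownian motion with
local time $\Lambda$ at 0. In particular, w.o.p.,
\begin{equation}\label{eq:osc}
\text{$B$ and $\Lambda$ oscillate by at most $C\sqrt{mN}$ on each interval of
length $m\ge1$ in $[0,2n]$.}
\end{equation}

For $x,y\in\R$ let $r=|x|+|y|$, and let $h=h(x,y)$ be the distance from 0 to
the segment joining $x$ and $y$. Thus $r=|x-y|+2h$. For the Brownian bridge
from $x$ to $y$ in time $m$, \cite[formula 1.1.3.8]{BS} gives
\begin{equation}\label{eq:bbridge}
\Prob(\Lambda_m>k)=\exp\Big(-\frac{(r+k)^2-(x-y)^2}{2m}\Big),\qquad k\ge0.
\end{equation}

Let $\varphi_m$ be the centred normal density with variance $m$, let
$\varphi=\varphi_1$, and let $\bPhi(t)=\int_t^\infty\varphi$. Let $Y$ be the
simple random walk on $\Z$ and $q_m(k)=\Prob(Y_m=k)$. For even $m,k$ with
$|k|\le m/2$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
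q_m(k)=2\varphi_m(0)\,e^{-mH(k/m)+O(1/m+k^2/m^2)}
=2\varphi_m(k)\,e^{O(1/m+k^4/m^3)},
\end{equation}
where $H(0)=H'(0)=0$ and $H''(s)=1/(1-s^2)$. From
$q_m(k+2)=\frac{m-k}{m+k+2}\,q_m(k)$ we get
\begin{equation}\label{eq:ratio}
q_m(k+2j)\le e^{-j^2/m}q_m(k)\qquad\text{for integers }k,j\ge0.
\end{equation}

For a function $f$ and an interval $I=[a,b]$ of length $|I|$, put
\[
f[I]=f(b)-f(a),\qquad
f\langle I\rangle=f\Big(\frac{a+b}2\Big)-\frac{f(a)+f(b)}2,
\]
and let $I_0,I_1$ be the left and right halves of $I$. A \emph{dyadic
interval} is an interval $[i2^j,(i+1)2^j]$ with integers $i\ge1$, $j\ge0$.
It is a \emph{root} if $i=1$. The dyadic intervals containing a given one
form a chain which ends at a root. If $t$ is an endpoint of a dyadic
$I\subset[m,n]$ with $|I|=m$, then descending along this chain gives
\begin{equation}\label{eq:chain}
|f(t)|\le|f(m)|+\sum_{\text{roots }J\subset[m,n]}|f[J]|
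+\sum_{\text{dyadic }J\supsetneq I}|f\langle J\rangle|.
\end{equation}

For a Brownian motion $B$, the variables $\xi_J=B[J]/\sqrt{|J|}$ ($J$ a root)
and $\zeta_J=2B\langle J\rangle/\sqrt{|J|}$ ($J$ dyadic) are independent
standard normals. Hence, w.o.p., for all dyadic $I\subset[1,n]$,
\begin{equation}\label{eq:chi}
\sum_{\text{roots }J\subset[1,n]}\xi_J^2
+\sum_{\text{dyadic }J\supseteq I}\zeta_J^2\le CN.
\end{equation}
Finally, by Young's inequality, nonnegative sequences satisfy
\begin{equation}\label{eq:young}
a_0\le b_0,\quad a_{k+1}\le\tfrac9{10}a_k+b_{k+1}
\quad\Longrightarrow\quad\sum a_k^2\le100\sum b_k^2 .
\end{equation}

\section{Strong approximation}\label{sec:strong}

\begin{theorem}\label{th:main}
The walk $S$ and two independent Brownian motions $W,B$ can be constructed on
one probability space so that the following holds. For every $K>0$ there is
$C$ such that, for all integers $n\ge2$,
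\[
\Prob\left(\Delta^x_n>C\log^{3/2}n\ \text{ or }\ \Delta^y_n>C\log n\right)
\le Cn^{-K}.
\]
In particular $\Delta^x_n=O(\log^{3/2}n)$ and $\Delta^y_n=O(\log n)$ almost
surely.
\end{theorem}

By monotonicity it is enough to consider $n=2^N$. The bound then follows by
combining the coupling of Proposition~\ref{th:reduction} with that of
Propositions~\ref{th:vert} and~\ref{th:hor}. The almost sure statement follows
from the Borel--Cantelli lemma.

\subsection{An auxiliary chain}

As in \cite{Be,CF}, we build $S$ from $Y$ as follows. At the $i$-th visit of
$Y$ to 0, time 0 being the first, we insert $\tau_i$ horizontal steps with net
displacement $\eta_i$. The pairs $(\tau_i,\eta_i)$ are i.i.d.\ and independent
of $Y$, with $\Prob(\tau_i=j)=2^{-j-1}$ for $j\ge0$. They have mean $(1,0)$,
covariance $\mathrm{diag}(2,1)$ and a finite exponential moment.

Let $\widetilde\tau_i$ be i.i.d.\ and independent of $Y$, with
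\[
\Prob(\widetilde\tau_i=0)=\tfrac35,\qquad
\Prob(\widetilde\tau_i=2j)=\tfrac85\,5^{-j}\quad(j\ge1),\qquad
g(z):=\E z^{\widetilde\tau_i}=\frac{3+z^2}{5-z^2}.
\]
These variables are even and, like $\tau_i$, have mean 1 and variance 2. Let
$\widetilde Y$ be the walk $Y$ held at 0 for $\widetilde\tau_i$ additional
units of time at its $i$-th visit. Put $Z_0=0$. For even $t>0$ put $Z_t=*$ if
$\widetilde Y_{t-1}=\widetilde Y_t=0$, and $Z_t=\widetilde Y_t$ otherwise.

Then $Z$ is a Markov chain on $\cS=2\Z\cup\{*\}$, indexed by the even times.
It jumps to $*$ with probability $2/5$ from 0 and with probability $1/5$ from
$*$. In all other cases it makes two simple random walk steps. The state $*$
counts as the number 0 in arithmetic expressions, and it is placed between 0
and 2 in the order of $\cS$. Let $V_t$ be the number of visits of $Z$ to the
state 0 (not to $*$) in $[0,t]$. Between even times we keep $Z$ constant.

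\begin{proposition}\label{th:reduction}
The walk $S$ can be coupled with $Z$ and with a Brownian motion $\tW$
independent of $Z$ so that, w.o.p.,
\[
\sup_{t\le n}\big(|S^x_t-\tW(V_t)|+|S^y_t-Z_t|\big)\le CN.
\]
\end{proposition}

\begin{proof}
Use the KMT coupling of the sums of $(\tau_i-1,\eta_i)$ with
$(\sqrt2\,W',\tW)$, where $W'$ and $\tW$ are independent Brownian motions.
Generate $(\widetilde\tau_i)$ from $W'$ and independent randomness by a second
KMT coupling, and take $Y$ independent of all this. Then $\tW$ is independent
of $Z$. Moreover, w.o.p., for all $j\le n+1$,
\[
\Big|\sum_{i\le j}(\tau_i-\widetilde\tau_i)\Big|
+\Big|\sum_{i\le j}\eta_i-\tW(j)\Big|+\widetilde\tau_j\le CN.
\]
Let $\nu_k$ be the number of visits of $Y$ to 0 in $[0,k]$. For each integer
$t\le n$ there is $k\le n$ such that $\widetilde Y_t=Y_k$, $V_t=\nu_k$ and
$|t-k-\sum_{i\le\nu_k}\widetilde\tau_i|\le\widetilde\tau_{\nu_k}$. So $t$ is
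within $CN$ of the time $k+\sum_{i\le\nu_k}\tau_i$, at which $S$ equals
$(\sum_{i\le\nu_k}\eta_i,Y_k)$. Since $S$ moves at unit speed, the claim
follows.
\end{proof}

\subsection{Transition probabilities and visits to zero}

For even $m$ let $p_m(x,y)=\Prob_x(Z_m=y)$. Put $\mu(*)=1/2$, and $\mu(y)=1$
for $y\ne*$.

\begin{lemma}\label{th:kernel}
Uniformly in even $m\ge2$, in $x,y\in\cS$ and in $k\ge0$,
\begin{align}
|p_m(x,y)-\mu(y)q_m(x-y)|&\le
C\Big(\frac1{\sqrt m}+\frac{|x-y|}m\Big)q_m(x-y),\label{eq:k1}\\
\E_x[V_m-V_0;\,Z_m=y]&=2\mu(y)\Prob(Y_m\ge r)+O(q_m(r)),\label{eq:k2}\\
\Prob_x(V_m-V_0>k,\,Z_m=y)&\le Ce^{-(h^2+k^2/8)/m}\,q_m(x-y).\label{eq:k3}
\end{align}
In particular $p_m(x,y)\le Cq_m(x-y)$.
\end{lemma}

\begin{proof}
Let $v=\sqrt{1-z^2}$. The generating functions of the first return of $Y$ to 0
and of its first passage to 1 are $F=1-v$ and $U=F/z$. We have $z^2=2F-F^2$
and $\sum_mq_m(r)z^m=U^r/v$.

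Since $(1-F^j)/v=\sum_{i<j}F^i$ has nonnegative coefficients,
\[
[z^m]\,U^rF^j/v=q_{m-j}(r+j)\le q_m(r).
\]
By the hitting time theorem, $[z^m]\,U^rF^j$ vanishes unless $m\ge r+2j$, and
in that case it equals $\frac{r+j}{m-j}q_{m-j}(r+j)$. Let $\mathcal R$ be the
class of rational functions with no pole in the closed unit disc. Their Taylor
coefficients decay exponentially, so each $R\in\mathcal R$ satisfies
\begin{equation}\label{eq:coeff}
\big|[z^m]\,U^rR(F)/v\big|\le Cq_m(r),\qquad
\big|[z^m]\,U^rR(F)\big|\le C\,\frac{r+1}m\,q_m(r).
\end{equation}
Note also that $R(F)=R(1)+vR_1(F)$ for some $R_1\in\mathcal R$.

The Green function of $Z$ at the state 0 is
\[
G=\frac1{1-gF}=\frac{5-z^2}{v\,(5-F^2)}.
\]
Decompose a path from $x$ to $y$ at its visits to 0. The paths with at least
$k+1$ visits have generating function
\begin{equation}\label{eq:decomp}
\alpha_x\beta_y\,U^r(gF)^k\,G.
\end{equation}
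Here $\alpha_*=4F/(5-z^2)$ and $\alpha_x=1$ otherwise, while $\beta_0=1$,
$\beta_*=2z^2/(5-z^2)$ and $\beta_y=g$ otherwise. The polynomials $5-F^2$ and
$5-z^2=5-2F+F^2$ in $F$ have roots of modulus $\sqrt5$. Hence $\alpha_x$,
$\beta_y$ and $vG$, as functions of $F$, belong to $\mathcal R$. Their values
at $F=1$ are $1$, $\mu(y)$ and $1$.

If $x\ne*$, the paths which avoid the state 0 have probability
$q_m(x-y)-q_m(r)$, by reflection. If $x=*$ this difference vanishes. The
avoiding paths then have generating function $0$ for $y=0$, $5/(5-z^2)$ for
$y=*$, and $4U^r/(5-z^2)$ for other $y$. In all cases
\[
p_m(x,y)=q_m(x-y)-q_m(r)+[z^m]\,U^rR(F)/v,
\]
where $R$ is one of finitely many elements of $\mathcal R$ and $R(1)=\mu(y)$.
Either $\mu(y)=1$ or $r=|x-y|$, so
\[
p_m(x,y)-\mu(y)q_m(x-y)=[z^m]\,U^rR_1(F).
\]
By \eqref{eq:coeff} and \eqref{eq:ratio} this is at most
$Cm^{-1}(1+|x-y|+2h)e^{-h^2/m}q_m(x-y)$ in absolute value. This proves
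\eqref{eq:k1}, and with it the last assertion.

The generating function of $\E_x[V_m;Z_m=y]$ is
$\alpha_x\beta_yU^rG^2=U^rR(F)/v^2$, with another $R\in\mathcal R$ such that
$R(1)=\mu(y)$. The coefficient $[z^m]\,U^r/v^2$ is the probability that $Y$
hits $r$ by time $m$, which equals $2\Prob(Y_m\ge r)-q_m(r)$. Thus
\eqref{eq:k2} follows from \eqref{eq:coeff}. Subtracting $V_0$ matters only
if $x=0$, and then it costs $p_m(0,y)\le Cq_m(r)$.

For \eqref{eq:k3} it suffices to prove the bound $Ce^{-(h+k/2)^2/m}q_m(x-y)$
for even $k$. This is clear if $(r+k)^2<m$. Otherwise use \eqref{eq:decomp}.
The coefficients of $G$ are at most $C$ times those of $1/v$, and
$\alpha_x\beta_yg^kz^k$ has nonnegative coefficients of sum at most 1. So the
probability is at most $C\max_{j\le m}q_j(r+k)$. For $s\le j$ of the same
parity,
\[
\frac{q_{j+2}(s)}{q_j(s)}=\frac{(j+1)(j+2)}{(j+2)^2-s^2},
\]
which is at least 1 when $j+2\le s^2$. Hence the maximum is attained at $j=m$,
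and \eqref{eq:ratio} concludes the proof.
\end{proof}

We now compare the two clocks along bridges with nearby endpoints.

\begin{lemma}\label{th:bridges}
Fix $K>0$. Let $N$ be large and let $m\in[N^2,2^N]$ be even. Suppose that
$x,y\in\cS$ and $x',y'\in\R$ satisfy
\begin{equation}\label{eq:good}
|x-y|\le K\sqrt{mN},\qquad |x-x'|\le KN,\qquad|y-y'|\le KN,
\end{equation}
and put $w=(1+h(x',y')^2/m)^{-2}$. On $I=[0,m]$, let $Z$ be a bridge from $x$
to $y$ and $B$ a Brownian bridge from $x'$ to $y'$. Then, with $C=C(K)$ and
for all $k\ge0$,
\begin{align}
\Prob(V[I]>k)+\Prob(\Lambda[I]>k)&\le Cw\,e^{-k^2/(8m)},\label{eq:b1}\\
|\E V[I]-\E\Lambda[I]|&\le CN\sqrt w.\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:k1}, $p_m(x,y)=\mu(y)q_m(x-y)(1+O(\sqrt{N/m}))$. Moving the
endpoints by at most $KN\le K\sqrt m$ changes $h$ by at most $K\sqrt m$. So
$e^{-h^2/(2m)}\le Cw$ at every point of the segment from $(x,y)$ to
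$(x',y')$. Now \eqref{eq:b1} follows from \eqref{eq:k3} and
\eqref{eq:bbridge}.

By \eqref{eq:bbridge}, the mean local time of the Brownian bridge from $x$ to
$y$ is
\[
\Psi(x,y)=\frac{\bPhi(r/\sqrt m)}{\varphi_m(x-y)}\le C\sqrt m\,e^{-2h^2/m}.
\]
Since $\bPhi(s)\le\varphi(s)/s$, the partial derivatives of $\Psi$ are bounded
almost everywhere by $2\varphi_m(r)/\varphi_m(x-y)\le2e^{-2h^2/m}$. Thus
$|\Psi(x,y)-\Psi(x',y')|\le CNw$. It remains to show that
\begin{equation}\label{eq:b3}
|\E V[I]-\Psi(x,y)|\le CNe^{-h^2/(2m)},\qquad\text{where }h=h(x,y).
\end{equation}

If $h^2\ge2mN$, both terms are at most
$C\sqrt m\,e^{-h^2/m}\le Ce^{-h^2/(2m)}$, by \eqref{eq:k3}.

Otherwise $r\le C\sqrt{mN}$, so $\varphi_m(r)\ge e^{-CN}$. Choose $K'$ so large
that both the binomial and the normal tail beyond $K'\sqrt{mN}$ are at most
$\varphi_m(r)$. For even $|k|\le K'\sqrt{mN}$, \eqref{eq:stirling} gives
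$q_m(k)=2\varphi_m(k)e^{O(N^2/m)}$. Comparing a monotone sum with an integral,
\[
\Prob(Y_m\ge r)=\bPhi(r/\sqrt m)\,e^{O(N^2/m)}+O(\varphi_m(r)).
\]
Insert this in \eqref{eq:k2} and divide by $p_m(x,y)$. Since
$N^2/m\le N/\sqrt m\le1$, we get
\[
\E V[I]=\Psi(x,y)\big(1+O(N/\sqrt m)\big)+O(e^{-2h^2/m}),
\]
which implies \eqref{eq:b3}.
\end{proof}

\section{The vertical component}\label{sec:vert}

We first prove a quantile inequality of the kind used in \cite{KMT}; see
\cite{MZ} for a general account of the method.

\begin{lemma}\label{th:quantile}
Let $m\ge4$ be a power of $2$ and let $x,y\in\cS$. Consider one of the two
cases
\begin{itemize}
\item[(a)] $D=Z_m-x$ under $\Prob_x$, with $\sigma^2=m$ and $A=1$;
\item[(b)] $D=Z_{m/2}-\frac{x+y}2$ under $\Prob_x(\,\cdot\mid Z_m=y)$, with
$\sigma^2=m/4$ and $A=1+|x-y|/\sqrt m$.
\end{itemize}
Realize $D$ as a nondecreasing function of a standard normal variable $\zeta$.
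There are absolute constants $C,\eps>0$ such that
\[
|D-\sigma\zeta|\le C(1+|\zeta|)(A+|\zeta|)
\qquad\text{whenever }A+|\zeta|\le\eps\sigma.
\]
\end{lemma}

\begin{proof}
We choose small constants $\eps_0\gg\eps_1\gg\eps$ in this order, and may
assume $A\le\eps\sigma$. Put $\psi(t)=(1+t)^2(A+t)/\sigma$. The variable $D$
takes values in a translate of $2\Z$. We claim that
\begin{equation}\label{eq:local}
\Prob(D=k)=2\kappa_k\varphi_{\sigma^2}(k)\,e^{O(\psi(|k|/\sigma))},
\qquad\Prob(|D|\ge u)\le Ce^{-cu^2/\sigma^2},
\end{equation}
for lattice points $|k|\le\eps_0\sigma^2$ and for all $u\ge0$. Here
$\kappa_k=3/2$ at the point corresponding to the two states $0,*$, and
$\kappa_k=1$ elsewhere.

In case (a) the claim follows from \eqref{eq:k1}, \eqref{eq:stirling} and
Hoeffding's inequality. In case (b) the law of $Z_{m/2}$ is
$p_{m/2}(x,\cdot)p_{m/2}(\cdot,y)/p_m(x,y)$. Let
\[
\pi(k)=\frac{q_{m/2}\big(\frac{y-x}2+k\big)\,
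q_{m/2}\big(\frac{y-x}2-k\big)}{q_m(y-x)} .
\]
By Lemma~\ref{th:kernel}, $\Prob(D=k)\le C\pi(k)$ for all $k$, and
$\Prob(D=k)=\kappa_k\pi(k)e^{O((A+|k|/\sigma)/\sigma)}$ in the stated range.
Since $\pi$ is a centred and rescaled hypergeometric law, Hoeffding's
inequality for sampling without replacement \cite{Ho} gives the tail bound.
With $a=(y-x)/m$ and $b=2k/m$ we have
\[
H(a+b)+H(a-b)-2H(a)=b^2\big(1+O(a^2+b^2)\big).
\]
Hence \eqref{eq:stirling} yields
\[
\pi(k)=2\varphi_{\sigma^2}(k)
\exp\Big(O\big(1/m+(1+k^2/\sigma^2)(a^2+b^2)\big)\Big).
\]
As $|a|+|b|\le C(A+|k|/\sigma)/\sigma\le C$, this proves \eqref{eq:local}.

Next let $t\ge0$ with $A+t\le\eps_1\sigma$. We sum \eqref{eq:local} over the
lattice points $k=\sigma s$ with $t\le s\le\eps_0\sigma$. In this range
\[
\psi(s)-\psi(t)\le3(s-t)(1+s)\frac{A+s}\sigma,\qquad
\varphi(s)\le\varphi(t)e^{-(s-t)s/2}.
\]
So, for small $\eps_0$, replacing $e^{\pm C\psi(s)}$ by $e^{\pm C\psi(t)}$
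changes the sum by at most $e^{\pm C\psi(t)}$ times
\[
\frac{C\varphi(t)}{\sigma}\sum_s\frac{A+s}\sigma\,(s-t)(1+s)\,
e^{-(s-t)(1+s)/8}\le C\,\frac{A+t}\sigma\,\bPhi(t).
\]
The exceptional atom, and the passage from the sum to an integral, cause
errors of the same order, because $\varphi(t)\le C(1+t)\bPhi(t)$. The mass
beyond $\eps_0\sigma^2$, both for $D$ and for $\sigma\zeta$, is
$O(e^{-c\sigma^2})$. This is $O(\bPhi(t)/\sigma)$ if $\eps_1$ is small. The same
argument applies to $-D$. Thus each of $\Prob(\pm D\ge\sigma t)$ and
$\Prob(\pm D>\sigma t)$ equals $\bPhi(t)e^{O(\psi(t))}$.

Put $\gamma(t)=C_1(1+|t|)(A+|t|)/\sigma$, with $C_1$ large. Recall that
$\varphi(s)/\bPhi(s)\ge c(1+s)$ for $s\ge-1/2$. For small $\eps$ and all real
$t$ with $A+|t|\le2\eps\sigma$, we obtain
\[
\bPhi(t+\gamma(t))\le\Prob(D>\sigma t)\le\Prob(D\ge\sigma t)
\le\bPhi(t-\gamma(t)).
\]
By monotonicity, $\zeta<t-\gamma(t)$ forces $D<\sigma t$, and
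$\zeta>t+\gamma(t)$ forces $D>\sigma t$. Take $t=\zeta\pm5\gamma(\zeta)$. For
small $\eps$ we have $|t|\le1+2|\zeta|$, hence $A+|t|\le2\eps\sigma$ and
$\gamma(t)\le4\gamma(\zeta)$. It follows that
$|D-\sigma\zeta|\le5\sigma\gamma(\zeta)$.
\end{proof}

We now define $Z$ as a function of $B$. To \emph{draw} a state from a normal
variable means to apply the nondecreasing map which gives the required law.
Draw $Z_2$ from $B_2/\sqrt2$. For the successive roots $J=[a,b]$ with $a\ge2$,
draw $Z_b$ from $\xi_J$ with law $p_{|J|}(Z_a,\cdot)$. Then, inside each root,
go through the dyadic intervals $J=[a,b]$ with $|J|\ge4$ by decreasing length.
Draw the value of $Z$ at the midpoint of $J$ from $\zeta_J$, with the midpoint
law of the bridge from $Z_a$ to $Z_b$. By the Markov property, the resulting
process is the chain $Z$.

\begin{proposition}\label{th:vert}
In this coupling, $\sup_{t\le n}|Z_t-B_t|\le CN$ w.o.p.
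\end{proposition}

\begin{proof}
Suppose that \eqref{eq:osc} holds, and that \eqref{eq:chi} holds with constant
$C_0$. Let $m_1$ be the least power of 2 which is at least $C_2N$, where $C_2$
will be large. Put $A_J=1+|Z[J]|/\sqrt{|J|}$.

Lemma~\ref{th:quantile}(a) applies to every root $J\subset[m_1,n]$. It gives
\[
|(Z-B)[J]|\le C(1+\xi_J^2),\qquad A_J\le C(1+|\xi_J|).
\]
If a dyadic $J$ satisfies $A_J+|\zeta_J|\le\eps\sqrt{|J|}/2$, then part (b)
gives
\[
|(Z-B)\langle J\rangle|\le C(A_J^2+\zeta_J^2),\qquad
|Z\langle J\rangle|\le C\sqrt{|J|}\,(1+|\zeta_J|).
\]
The increments of $Z$ on the halves of $J$ are
$\frac12Z[J]\pm Z\langle J\rangle$. Therefore
\[
A_{J_i}\le A_J/\sqrt2+C(1+|\zeta_J|),\qquad i=0,1.
\]

Descend along a chain from its root. As long as part (b) has applied at all
earlier steps, \eqref{eq:young} shows that the sum of the $A_J^2$ met so far,
including the current one, is at most $C_1N$. Here $C_1$ depends only on
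$C_0$. Choose $C_2$ so that
$\sqrt{C_1N}+\sqrt{C_0N}\le\eps\sqrt{m_1}/2$. By induction, part (b) then
applies all the way down to length $m_1$.

Now \eqref{eq:chain} gives $|Z_t-B_t|\le CN$ at all multiples $t\le n$ of
$m_1$. On an interval of length $m_1$, including $[0,m_1]$, both processes
oscillate by $O(N)$.
\end{proof}

\section{The horizontal component}\label{sec:hor}

\subsection{Comparison of the two clocks}

We keep the coupling of Section~\ref{sec:vert}. Let $m_0$ be the least power
of 2 which is at least $N^2$. Let $\cI$ be the set of dyadic intervals in
$[m_0,n]$ of length at least $m_0$, and call those of length $m_0$
\emph{leaves}. For $I=[a,b]\in\cI$ put
\[
w_I=\big(1+h(B_a,B_b)^2/|I|\big)^{-2}.
\]
The sum of these weights counts the intervals, of all scales, on which $B$ is
near 0.

\begin{lemma}\label{th:count}
W.o.p., for all intervals $J\subset[0,n]$ with integer endpoints,
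\[
\sum_{I\in\cI,\ I\subset J}w_I\le C\big(\Lambda[J]/N+N\big).
\]
\end{lemma}

\begin{proof}
Fix $J$ and let $Q=\int_J(N+|B_t|)^{-2}dt$. By the It\^o--Tanaka formula,
\[
\tfrac12Q=X+\Lambda[J]/N-\log(N+|B|)[J],\qquad
X=\int_J\frac{\mathrm{sgn}(B_t)}{N+|B_t|}\,dB_t.
\]
Since $\E e^{X/2-Q/8}\le1$, we have $X\le Q/4+CN$ w.o.p. The logarithmic term
is $O(N)$ w.o.p. Hence
\begin{equation}\label{eq:Q}
Q\le4\Lambda[J]/N+CN.
\end{equation}

Cut the time axis into \emph{pieces} $[\rho_i,\rho_{i+1}]$, where $\rho_0=0$,
$u_i=N+|B_{\rho_i}|$ and
\[
\rho_{i+1}=\inf\{t>\rho_i:|B_t-B_{\rho_i}|=u_i/2\}\wedge(\rho_i+u_i^2).
\]
On the $i$-th piece $u_i/2\le N+|B|\le3u_i/2$. By scaling, the variables
$\chi_i=(\rho_{i+1}-\rho_i)/u_i^2$ are i.i.d.\ and positive. A piece contained
in $J$ contributes at least $4\chi_i/9$ to $Q$. By Chernoff's bound, w.o.p.,
\[
\sum_{i\le k<j}\chi_k\ge c(j-i)-CN\qquad\text{for all }i\le j\le n^2.
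\]
Then $\rho_{n^2}>n$, and at most $C(Q+N)$ pieces meet $J$.

Let $I\in\cI$ have length $m$, with $I\subset J$. If $|B|\le\sqrt m$ throughout
$I$, then
\[
w_I\le1=\frac1m\int_I\ind\{N+|B_t|\le2\sqrt m\}\,dt.
\]
Summing over $I$ and over the powers of two $m$, such intervals contribute at
most $8Q$.

Otherwise choose $t\in I$ with $|B_t|=\max(\sqrt m,\min_I|B|)$, and charge $I$
to a piece containing $t$, say the $i$-th. Then $u_i/4\le|B_t|\le3u_i/2$. So
$m\le Cu_i^2$ and $w_I\le(m/B_t^2)^2\le C(m/u_i^2)^2$. The piece meets at most
$2+u_i^2/m$ dyadic intervals of length $m$. Its total charge is therefore at
most
\[
C\sum_{m=2^j\le Cu_i^2}(2+u_i^2/m)(m/u_i^2)^2\le C.
\]
The whole sum is thus at most $C(Q+N)$, and \eqref{eq:Q} gives the claim.
\end{proof}

For integers $\ell\ge0$ define
\[
T_\ell=\inf\{t:\Lambda_t\ge\ell\},\qquad
\theta(\ell)=V_{T_\ell}-\frac1{\ell+1},\qquad e(\ell)=\theta(\ell)-\ell.
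\]
The small correction makes $\theta$ strictly increasing, with $\theta(0)=0$.
Call a deterministic family $\cJ$ of intervals in $[0,n]$ \emph{admissible} if
the following three conditions hold. The intervals have integer endpoints and
disjoint interiors. Their lengths are powers of 2 not smaller than $N^2$. No
length occurs more than twice.

\begin{proposition}\label{th:clock}
For each admissible $\cJ$, w.o.p.\ and with constants not depending on $\cJ$,
\[
\sum_{J\in\cJ,\ J\subset[0,\Lambda_n]}\frac{e[J]^2}{|J|}\le CN^2.
\]
\end{proposition}

\begin{proof}
We first write $V-\Lambda$ as a martingale plus a small remainder. Order $\cI$
by increasing left endpoint, breaking ties by decreasing length. For
$I=[a,b]$, let $\cG_I$ be generated by $(B_s)_{s\le a}$ and by the values of
$B$ at the right endpoints of the dyadic intervals containing $I$, including
$I$ itself. These $\sigma$-fields increase along the order, and $Z_a,Z_b$ are
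$\cG_I$-measurable. Given $\cG_I$, the path of $B$ on $I$ is a Brownian bridge.
By construction, that of $Z$ on $I$ is a bridge of the chain.

Let $\delta_I=\E[(V-\Lambda)[I]\mid\cG_I]$, which is a function of
$Z_a,Z_b,B_a,B_b$. Define
\[
d_I=\begin{cases}(V-\Lambda)[I]-\delta_I&\text{if $I$ is a leaf},\\
\delta_{I_0}+\delta_{I_1}-\delta_I&\text{otherwise}.\end{cases}
\]
If $I$ is not a leaf, its successor is $I_0$, and
$\delta_{I_0}+\delta_{I_1}=\E[(V-\Lambda)[I]\mid\cG_{I_0}]$. So in both cases
$\E[d_I\mid\cG_I]=0$, and $d_I$ is measurable for the next $\sigma$-field.

Let $\cE_I$ be the event that $(Z_a,Z_b,B_a,B_b)$ satisfies \eqref{eq:good}
with $m=|I|$. By Proposition~\ref{th:vert} and \eqref{eq:osc}, the event
$\cE=\bigcap_I\cE_I$ holds w.o.p., the adjustable constant being the one in
\eqref{eq:good}. On $\cE_I$, \eqref{eq:b2} gives
$|\delta_I|\le CN\sqrt{w_I}\le CN$.

For a multiple $t\in[m_0,n]$ of $m_0$, let $M_t$ be the sum of the $d_I$ over
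the intervals starting before $t$. Telescoping gives
\[
M_t=(V-\Lambda)\big[[m_0,t]\big]+{\sum}'\delta_I-{\sum}''\delta_I .
\]
Here $\sum'$ runs over the intervals which start at or after $t$ but whose
parent starts before $t$, and $\sum''$ runs over the roots starting before
$t$. Each of these sums has at most $N$ terms.

For an integer $\ell\le\Lambda_n$, let $t_\ell$ be the least positive multiple
of $m_0$ with $\Lambda_{t_\ell}\ge\ell$. Then $0\le t_\ell-T_\ell\le m_0$. On an
interval of length $m_0$, both $V$ and $\Lambda$ increase by $O(N^2)$ w.o.p.
Hence, w.o.p.,
\begin{equation}\label{eq:eM}
e(\ell)=M_{t_\ell}+O(N^2)\qquad\text{for all integers }\ell\le\Lambda_n.
\end{equation}

Next we truncate the increments. Put $\delta'_I=\delta_I\ind_{\cE_I}$. For a
leaf let $d'_I=d_I\ind_{\cE_I}$, and for other intervals let
\[
d'_I=\delta'_{I_0}+\delta'_{I_1}-\E[\delta'_{I_0}+\delta'_{I_1}\mid\cG_I].
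\]
These are again martingale differences. Since $\delta_I$ and $d_I$ have $L^2$
norm $O(n)$, we have $\E\sum_I|d_I-d'_I|\le Cn^2\,\Prob(\cE^c)^{1/2}$. So
$\sum_I|d_I-d'_I|\le1$ w.o.p. We claim that
\begin{equation}\label{eq:mgf}
\E[e^{sd'_I}\mid\cG_I]\le\exp(Cs^2N^2w_I),\qquad|s|\le1/N.
\end{equation}

For a leaf we have $|I|\le2N^2$, so \eqref{eq:b1} gives
$\E[(d'_I)^2e^{|d'_I|/N}\mid\cG_I]\le CN^2w_I$. This implies \eqref{eq:mgf}.

For other intervals $|d'_I|\le CN$. Passing from $I$ to one of its halves
decreases $h$ by at most $|B\langle I\rangle|$, so
$w_{I_i}\le Cw_I(1+\zeta_I^2)^2$. As $\zeta_I$ is independent of $\cG_I$, we
get $\E[(d'_I)^2\mid\cG_I]\le CN^2w_I$. This also implies \eqref{eq:mgf}.

For $J=[\ell,\ell']\in\cJ$, let $\cI(J)$ be the set of $I=[a,b]\in\cI$ with
$\ell\le\Lambda_a<\ell'$, and put $M'(J)=\sum_{I\in\cI(J)}d'_I$. The left
endpoints of these intervals span a time interval on which $\Lambda$ increases
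by at most $|J|$. All but $N$ of the intervals are contained in it. By
Lemma~\ref{th:count} and $|J|\ge N^2$, w.o.p.,
\begin{equation}\label{eq:qv}
\sum_{I\in\cI(J)}w_I\le C|J|/N\qquad\text{for all }J\in\cJ.
\end{equation}

Fix a unit vector $(\vartheta_J)_{J\in\cJ}$. Put $s_I=\vartheta_J/\sqrt{|J|}$ if
$I\in\cI(J)$, and $s_I=0$ if $I$ belongs to no $\cI(J)$. Then $s_I$ is
$\cG_I$-measurable and $|s_I|\le1/N$. By \eqref{eq:mgf},
\[
\E\exp\sum_I\big(s_Id'_I-CN^2s_I^2w_I\big)\le1 .
\]
Together with \eqref{eq:qv} this shows that, w.o.p.,
\[
\sum_{J\in\cJ}\vartheta_J\frac{M'(J)}{\sqrt{|J|}}
\le CN^2\sum_Is_I^2w_I+CN\le CN.
\]
Since $\cJ$ has at most $2N$ elements, the unit sphere has a $\frac12$-net with
at most $5^{2N}\le n^5$ points. A union bound over this net gives
$\sum_JM'(J)^2/|J|\le CN^2$ w.o.p.

Finally, for $J\subset[0,\Lambda_n]$, \eqref{eq:eM} gives
$e[J]=M'(J)+O(N^2)$. The proof is complete because $\sum_J1/|J|\le4/N^2$.
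\end{proof}

\subsection{Coupling of the time-changed motions}

Let $W$ be a Brownian motion independent of $B$, and let $\xi'_J,\zeta'_J$ be
its coefficients, defined as in Section~\ref{sec:prelim}. We define a process
$X$ on the nonnegative integers. Put $X(0)=0$ and
$X(1)=\sqrt{\theta(1)}\,W(1)$. For each root $J$ put
$X[J]=\sqrt{\theta[J]}\,\xi'_J$. For dyadic $J$ with $|J|\ge2$ put,
recursively,
\begin{equation}\label{eq:X}
X[J_0]=\frac{\theta[J_0]}{\theta[J]}\,X[J]
+\sqrt{\frac{\theta[J_0]\,\theta[J_1]}{\theta[J]}}\ \zeta'_J .
\end{equation}
Set $\tW(\theta(\ell))=X(\ell)$, and interpolate by independent Brownian
bridges. Given $B$, this is L\'evy's construction of Brownian motion at the
times $\theta(\ell)$. So $\tW$ is a Brownian motion independent of $B$, and
hence of $Z$. The pair $(Z,\tW)$ therefore has the same law as in
Proposition~\ref{th:reduction}.

\begin{proposition}\label{th:hor}
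In this coupling, $\sup_{t\le n}|\tW(V_t)-W(\Lambda_t)|\le CN^{3/2}$ w.o.p.
\end{proposition}

\begin{proof}
Fix an integer $K$ and a large power of two $\ell^*$. We apply the preceding
results with $n=(\ell^*)^{2K+2}$, so that $N$ is of order $\log\ell^*$. Outside
an event of probability $O((\ell^*)^{-K})$ we have
$\Lambda_{\ell^*}<\ell^*\le\Lambda_n$. It therefore suffices to prove the bound
w.o.p.\ for $t\le T_{\ell^*}$, on the event $\Lambda_n\ge\ell^*$. All intervals
below lie in $[0,\ell^*]$.

Put $a_J=|e[J]|/\sqrt{|J|}$. Applying Proposition~\ref{th:clock} to families
with one element, we get $a_J\le CN$ for all intervals which have integer
endpoints and whose length is a power of 2 not smaller than $N^2$. Let
$\ell_0$ be a power of two of order $N^2$, so large that $|e[J]|\le|J|/10$ for
all such intervals with $|J|\ge\ell_0$.

Let $I$ be dyadic of length $\ell_0$. Every $J$ in the chain strictly above
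$I$ has one half $J^-$ which contains $I$ and one half $J^+$ which does not.
The interval $I$ and the halves $J^+$ form an admissible family, and
$a_J\le a_{J^-}/\sqrt2+a_{J^+}$. The roots in $[\ell_0,\ell^*]$ form another
admissible family. By Proposition~\ref{th:clock} and \eqref{eq:young},
w.o.p.\ and for all such $I$,
\begin{equation}\label{eq:suma}
\sum_{\text{roots }J\subset[\ell_0,\ell^*]}a_J^2
+\sum_{J\supsetneq I}(a_{J_0}^2+a_{J_1}^2)\le CN^2 .
\end{equation}

Put $\omega_J=|X[J]|/\sqrt{\theta[J]}$. For a root, $\omega_J=|\xi'_J|$. If
$|J|\ge2\ell_0$, then $\theta[J_i]\le\frac23\theta[J]$, and \eqref{eq:X} gives
$\omega_{J_i}\le\sqrt{2/3}\,\omega_J+|\zeta'_J|$. By \eqref{eq:young} and by
\eqref{eq:chi} for $W$, w.o.p.,
\begin{equation}\label{eq:sumw}
\sum_{\text{roots }J\subset[\ell_0,\ell^*]}(\xi'_J)^2
+\sum_{J\supsetneq I}\big(\omega_J^2+(\zeta'_J)^2\big)\le CN.
\end{equation}

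Let $f=X-W$. For a root, $|f[J]|\le a_J|\xi'_J|$. For $|J|\ge2\ell_0$,
\[
f\langle J\rangle=\frac{e[J_0]-e[J_1]}{2\theta[J]}\,X[J]
+\left(\sqrt{\frac{\theta[J_0]\theta[J_1]}{\theta[J]}}
-\frac{\sqrt{|J|}}2\right)\zeta'_J ,
\]
so that $|f\langle J\rangle|\le C(a_{J_0}+a_{J_1})(\omega_J+|\zeta'_J|)$. Also
$|f(\ell_0)|\le CN^{3/2}$, by \eqref{eq:osc} for $W$ and $\tW$. Now
\eqref{eq:chain}, \eqref{eq:suma}, \eqref{eq:sumw} and the Cauchy--Schwarz
inequality give $|f(\ell)|\le CN^{3/2}$ for all multiples $\ell\le\ell^*$ of
$\ell_0$.

Every $t\le T_{\ell^*}$ lies in $[T_\ell,T_{\ell+\ell_0}]$ for such a multiple
$\ell<\ell^*$. Then $|\Lambda_t-\ell|\le\ell_0$ and
$|V_t-\theta(\ell)|\le2\ell_0$. One more use of \eqref{eq:osc} for $W$ and
$\tW$ completes the proof, and with it that of Theorem~\ref{th:main}.
\end{proof}

\section{Optimal rates}\label{sec:opt}

From now on $n$ is any large integer. The lower bound adapts the classical
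argument of B\'artfai \cite{Ba} and of Erd\H os and R\'enyi \cite{ER}.

\begin{theorem}\label{th:lower}
For all large $n$ and every coupling of $S$ with $(W,B)$,
\[
\Prob\Big(\min(\Delta^x_n,\Delta^y_n)\le\frac{\log n}{48}\Big)\le n^{-1/9}.
\]
Consequently $\liminf_n\min(\Delta^x_n,\Delta^y_n)/\log n\ge1/48$ almost surely.
\end{theorem}

\begin{proof}
Let $k=(\log n)/48$ and $j=\lceil n^{1/4}\rceil$. Put $\rho_0=0$ and
$\rho_{i+1}=\inf\{t\ge\rho_i+k:B_t=0\}$. By the arcsine law,
$\Prob(\rho_1>t)\le\sqrt{k/t}$. Hence
\[
\Prob(\rho_j>n)\le j\sqrt{kj/n}=o(n^{-1/9}).
\]
The increments of $(W(\Lambda),B)$ on the intervals $[\rho_i,\rho_i+k]$ are
i.i.d.\ copies of $(W(\Lambda_k),B_k)$. Each coordinate exceeds $3k$ with
probability at least
\[
\Prob(\Lambda_k\ge k)\,\bPhi(3\sqrt k)\ge e^{-6k}=n^{-1/8}.
\]
So, outside an event of probability at most $2\exp(-n^{1/8})$, each coordinate
has such an increment for some $i<j$. A coordinate of $S$ changes by at most
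$k$ in time $k$, so both errors exceed $k$. For the last assertion, apply the
Borel--Cantelli lemma along the powers of 2.
\end{proof}

The next coupling rests on the well-known discrete form of L\'evy's theorem
(see \cite{Si}). For the approximation of local time on its own, see
\cite{CH}.

\begin{theorem}\label{th:second}
There is a coupling in which, w.o.p.\ and hence almost surely for large $n$,
\[
\Delta^x_n+\sup_{t\le n}\big||S^y_t|-|B_t|\big|\le C\log n .
\]
For each $n$, the signs of the excursions of $B$ and $S^y$ can be coupled so
that, in addition,
\[
\Prob\big(\Delta^y_n>3n^{1/4}\log n\big)\le C/\log n .
\]
\end{theorem}

\begin{proof}
Let $L_t$ be the number of horizontal steps up to time $t$, linearly
interpolated. Then $\beta=L-|S^y|$ is a simple random walk, and
$L_t=\max_{s\le t}\beta_s$. Take the KMT coupling of $\beta$ with a Brownian
motion $b$, and let $\Lambda_t=\max_{s\le t}b_s$. We obtain $B$ and $S^y$ by
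giving fair signs to the excursions of $\Lambda-b$ and of $L-\beta$. These
signs must be independent within each of the two families, given
$(\beta,b)$. W.o.p., for $u=C\log n$,
\begin{equation}\label{eq:levy}
|L_t-\Lambda_t|\le u,\qquad\big||S^y_t|-|B_t|\big|\le u\qquad(t\le n).
\end{equation}
We have $S^x_t=Y_{L_t}$ for a simple random walk $Y$ independent of $S^y$.
Couple $Y$ with $W$ by an independent KMT coupling. Then \eqref{eq:osc} gives
$\Delta^x_n\le C\log n+C\sqrt{u\log n}$ w.o.p. This is the first assertion.

Let $R=n^{1/4}\log n$. By Doob's upcrossing inequality, the expected number of
downcrossings of $|B|$ from $R$ to $u$ completed by time $n$ is at most
$\sqrt n/(R-u)$. Call a downcrossing \emph{bad} if, after it, $|B|$ returns to
$R$ while $\Lambda$ increases by at most $2u$. In that case the Brownian motion
$|B|-\Lambda$ rises by $R-3u$ before falling by more than $3u$, which has
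probability at most $3u/R$. So a bad downcrossing is completed by time $n$
with probability $O(u\sqrt n/R^2)=O(1/\log n)$.

Suppose that there is none and that \eqref{eq:levy} holds. Let $s<t\le n$ with
$|B_s|,|B_t|\ge R$. If either $|B|$ or $|S^y|$ vanishes in $[s,t]$, then $|B|$
goes down to $u$ there. Hence $\Lambda_t-\Lambda_s>2u$ and $L_t>L_s$, so both
processes vanish in $[s,t]$. The excursions of $|B|$ and of $|S^y|$ which meet
$\{t\le n:|B_t|\ge R\}$ are therefore in one-to-one correspondence. Give
corresponding excursions the same fair sign, and choose all other signs
independently. Then $|S^y_t-B_t|\le u$ on this set of times, and
$|S^y_t-B_t|\le2R+u\le3R$ at the other times $t\le n$. On the exceptional event
choose all signs independently.
\end{proof}

\begin{corollary}\label{th:rate}
Restrict both sides of \eqref{eq:limit} to $t\in[0,1]$ and use the uniform
distance. There are constants $c,C>0$ with the following properties.
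\begin{itemize}
\item[(a)] For each $n$ the two sides can be coupled so that their distance is
at most $Cn^{-1/4}\log n$ with probability tending to $1$. Under any couplings,
their distance exceeds $cn^{-1/4}\log n$ with probability tending to $1$.
\item[(b)] For large $n$, the Prokhorov distance between their laws lies
between $cn^{-1/4}\log n$ and $Cn^{-1/4}\log^{3/2}n$.
\end{itemize}
\end{corollary}

\begin{proof}
By Brownian scaling, $(n^{-1/4}W(\Lambda_{nt}),n^{-1/2}B_{nt})_t$ has the law
of the limit. Its distance from the rescaled walk is
$\max(n^{-1/4}\Delta^x_n,n^{-1/2}\Delta^y_n)$. Part (a) follows from
Theorems~\ref{th:second} and~\ref{th:lower}. Part (b) follows from
Theorems~\ref{th:main} and~\ref{th:lower}, by Strassen's characterization of
the Prokhorov distance in terms of couplings.
\end{proof}

\section{Final remarks}\label{sec:fr}

The chain $Z$ is needed because of parity. If $S^y$ has an odd increment over
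an even time, then it has visited 0 in between. Its bridges can thus be far
from Brownian bridges. Making the holding times even removes this effect, and
keeping their mean and variance makes the change cost only $O(\log n)$.

We have not proved that one coupling achieves $O(\log n)$ in both components
at once. With a logarithmic vertical error, our bounds on the horizontal error
differ by a factor $\sqrt{\log n}$, and the same gap appears in
Corollary~\ref{th:rate}(b). In the proof, this factor comes from the vertical
error of order $N$ entering \eqref{eq:b2}, which gives $N^2$ rather than $N$ in
Proposition~\ref{th:clock}. It would be interesting to know whether it can be
removed, and whether similar bounds hold on the combs with several horizontal
lines studied in \cite{CF}.

\end{document}
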